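# Oscillation around singular solutions of Δu + f(u) = 0 without a limit equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto proved that large radial solutions of Δu + f(u) = 0 cross the singular solution arbitrarily often if f′²/(ff″) has a limit strictly between the Joseph–Lundgren and Sobolev values. We remove the limit assumption, together with convexity, monotonicity and differentiability. Our two growth conditions reach both critical growth rates, and their thresholds are sharp. For the Gelfand problem in a ball, the parameters admitting a singular solution form an interval, and each of them admits infinitely many classical solutions. This interval can have positive length, even for analytic, convex, strictly supercritical f. Under Miyamoto's own hypotheses we also find the exact leading asymptotics of the intersection number.

## 1. Introduction

Let N ≥ 3 and let f: [0,∞) → (0,∞) be continuous. Extend f by f(u) = f(0) for u < 0. We study

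$$u''+\frac{N-1}{r}u'+f(u)=0,\qquad r>0. \tag{1}$$

A solution is *regular* if u(0) = ρ > 0 and u′(0) = 0; we denote it by $u_\rho$. It is *singular* if u(r) → ∞ as r → 0. In both cases u(0+) ∈ (0,∞] is its *height*. Put

$$a=\frac{N-2}{2},\quad 2^*=\frac Na,\quad p_S=2^*-1,\quad G(u)=\int_0^u f,\quad F(u)=\int_u^\infty\frac{ds}{f(s)},$$

$$q_S=\frac{N+2}{4},\quad q_{JL}=\frac{N-2\sqrt{N-1}}4,\quad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}}\quad(N\ge11).$$

### Previous results

Joseph and Lundgren [JL] treated $e^u$ and $(1+u)^p$. The theory for general f rests on the following hypothesis.

**(M)** f is C¹, and C² for large u; F is finite; and $q=\lim_{u\to\infty}f'^2/(ff'')$ exists in (0,∞).

Under (M), one has q ≥ 1, f′F → q and uf′/f → q/(q−1) ∈ (1,∞]; see [M]. The best known results are as follows.

- Miyamoto [M, Theorem A] constructed, for $q<q_S$, a singular solution with
$$F(u^*(r))=\frac{r^2}{2N-4q}(1+o(1))\qquad(r\to0). \tag{2}$$
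For $q_{JL}<q<q_S$ he proved that the number of zeros of $u_\rho-u^*$ tends to infinity with ρ.
- Miyamoto and Naito [MN1] proved, for $q<q_S$, that $u^*$ is the only singular solution and that $u_\rho\to u^*$. In [MN2] they gave criteria for the absence of turning points.
- Kumagai [K] treated $q=q_{JL}$ under an additional asymptotic assumption on $f'F-q_{JL}$. Kumagai and Miyamoto [KM] proved monotonicity of the bifurcation curve for a class of superexponential f when N = 10.

Outside (M), Lin [L] obtained singular solutions when $\liminf uf/G>2^*$. For 3 ≤ N ≤ 9, Figalli and Zhang [FZ] obtained infinitely many turning or bifurcation points for a class of analytic supercritical f in convex domains. These two results do not give infinitely many solutions at one parameter value.

### New results

We replace (M) by two conditions that involve no derivative of f.

**(S)** $D(u):=u-2^*G(u)/f(u)\to+\infty$ as u → ∞.

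**(J)** One of the following holds:

- 3 ≤ N ≤ 9;
- N = 10 and $\liminf_{u\to\infty}u^{-1}\log G(u)=0$;
- N ≥ 11 and $\liminf_{u\to\infty}G(u)/u^{p_{JL}+1}=0$.

Call a solution of (1) *stable* in an open interval if

$$\int u'^2\Big(\xi'^2-\frac{N-1}{r^2}\xi^2\Big)r^{N-1}dr\ge0 \tag{3}$$

for every Lipschitz ξ with compact support in that interval. For f ∈ C¹ and u′ ≠ 0, this is the usual radial linearized stability; see (9).

**Theorem 1.** *Assume (S). Then singular solutions exist. Consider the statements:*

**(U)** *No singular solution is stable in an interval (0,β).*

**(O)** *For every j ∈ ℕ and δ > 0 there is ρ₀ such that any two distinct solutions with heights in [ρ₀,∞] cross at least j times in (0,δ).*

*Then (J) ⇒ (U) ⇒ (O). If f is C¹ and convex for large u, then (U) ⇔ (O).*

Thus, under (S) and (J), the intersection number of $u_\rho$ with every singular solution tends to infinity. Moreover, any two distinct singular solutions cross infinitely often.

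Next consider radial solutions of the Gelfand problem

$$-\Delta U=\mu f(U)\ \text{ in }B_1,\qquad U=0\ \text{ on }\partial B_1. \tag{4}$$

Let R(u) be the zero of a solution u of (1). The classical radial solutions of (4) are $u_\rho(R(u_\rho)|x|)$, with parameter $\mu(\rho)=R(u_\rho)^2$. The set of singular parameters is Σ = {R(u)² : u singular}.

**Theorem 2.** *Assume (S) and (U), for example (S) and (J). Then*

$$\Sigma=\Big[\liminf_{\rho\to\infty}\mu(\rho),\ \limsup_{\rho\to\infty}\mu(\rho)\Big]\subset(0,\infty).$$

*For every $\bar\mu\in\Sigma$, the function $\mu(\rho)-\bar\mu$ takes both signs at arbitrarily large ρ. Hence (4) has a radial singular solution if and only if it has, for the same μ, a sequence of classical radial solutions with unbounded heights.*

Under the original hypotheses we can count the crossings.

**Theorem 3.** *Assume (M) with $q_{JL}<q<q_S$. For fixed δ > 0, the number of intersections in (0,δ) of $u_\rho$ with the singular solution (2) is*

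$$\left(\frac1{2\pi}\sqrt{2q(N-2q)-a^2}+o(1)\right)\log\frac1{F(\rho)}\qquad(\rho\to\infty).$$

The uniqueness and convergence theorem of [MN1] fails in the setting of Theorem 1.

**Theorem 4.** *In each case below, (S) and (J) hold and Σ has positive length:*

(a) *N ≥ 3 and $f(u)=(u+2)^{p_S}-(u+2)^{p_S-1/2}$;*

(b) *3 ≤ N ≤ 9 and $f(u)=e^uh(u)$, for a suitable positive, periodic, analytic h;*

(c) *N = 3 and a suitable analytic, increasing, convex f with $\liminf uf/G>6$.*

*In these cases μ(ρ) does not converge, and (4) has infinitely many classical solutions for every μ in an interval.*

### Scope and sharpness

Under (M), l'Hôpital's rule gives uf/G → 1 + q/(q−1). So $q<q_S$ implies (S), and $q>q_{JL}$ implies (J). Theorem 1 therefore contains the existence and intersection statements of [M, Theorem A]. The case f(0) = 0 allowed there is included: by (7) below only large values of u matter, so f may be changed on a bounded interval.

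New cases include every continuous f with $c_1e^u\le f\le c_2e^u$ when N ≤ 9. They also include Sobolev-critical growth in all dimensions, such as $(1+u)^{p_S}\log(e+u)$.

*Condition (S) cannot be weakened to liminf D ≥ b, however large b is.* For $f=\max(u-b,1)^{p_S}$ we have D → b, and (J) holds. Where they exceed b+1, the regular solutions equal b plus an Aubin–Talenti bubble. Such a function crosses $b+a^ar^{-a}$, which is a singular solution near 0, only twice. So (O) fails.

*In (J), "= 0" cannot be weakened to "≤ ε".* Property (O) fails for $e^{\varepsilon u}$ when N = 10 and for $\varepsilon(1+u)^{p_{JL}}$ when N ≥ 11; see [JL] or [M, Propositions 5.2 and 5.3]. Condition (J) is sharp as an upper growth bound, but it is not necessary: [K] gives oscillatory examples that violate it.

### Method

If two large solutions cross only boundedly often, they are ordered on a long annulus, and a stable solution lies between them. In the limit we obtain a stable singular solution, which (J) excludes.

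Minimization between ordered solutions is classical [D]. Our Pohozaev argument refines that of [L]. Inequality (3) and its use with power test functions come from Cabré–Capella [CC] and Villegas [V].

## 2. Uniqueness and a priori bounds

For any solution, $I(r)=-r^{N-1}u'(r)$ is strictly increasing. For a regular or singular solution I(0+) ≥ 0, since otherwise u would be increasing near 0. Hence u′ < 0.

On each half-line (−∞,M], f is bounded above and below by positive constants. So regular and singular solutions extend to (0,∞) and have exactly one zero R(u). Regular solutions exist by Schauder's theorem applied to the integral equation.

The next lemma is of a known type [FLS]. We prove it because f is only continuous.

**Lemma 5.** *Two solutions with the same value and the same negative derivative at a point agree near that point. The solution $u_\rho$ is unique and depends continuously on ρ in $C^1_{loc}[0,\infty)$.*

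*Proof.* Put p = −u′ and use σ = ρ − u as the independent variable, where ρ is a constant. Then

$$r_\sigma=\frac1p,\qquad p_\sigma=\frac{f(\rho-\sigma)}p-\frac{N-1}r.$$

This system is locally Lipschitz in (r,p) ∈ (0,∞)², which proves the first claim.

For two regular solutions of height ρ, we have $r_ip_i\sim2\sigma$ and $p_i^2\sim2f(\rho)\sigma/N$ as σ → 0. Thus x = log(r₁/r₂) and y = log(p₁/p₂) tend to 0, and

$$\sigma x_\sigma=-(\tfrac12+o(1))(x+y),\qquad \sigma y_\sigma=-(N+o(1))y+(\tfrac{N-1}2+o(1))(x+y).$$

For H = (N−1)x² + y² and small σ, this gives

$$\sigma H_\sigma=-(N-1)x^2-(N+1)y^2+o(H)\le0.$$

Since H(0+) = 0, the solutions agree near 0, and hence everywhere. Continuous dependence follows from uniqueness and the Arzelà–Ascoli theorem. ∎

In particular, the difference of two distinct regular or singular solutions has only simple zeros.

Integrating $(I^2)'=2r^{2N-2}f(u)|u'|$ gives, for r₀ ≤ r ≤ R(u),

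$$|u'(r_0)|\Big(\frac{r_0}r\Big)^{N-1}\le|u'(r)|\le|u'(r_0)|\Big(\frac{r_0}r\Big)^{N-1}+\sqrt{2G(u(r_0))}. \tag{5}$$

**Lemma 6.** *Assume (S). There is C such that every regular or singular solution satisfies*

$$u(r)\le Cr^{-a}\quad(r>0),\qquad r|u'(r)|\le Cr^{-a}\quad(2r\le R(u)). \tag{6}$$

*For every A > 0 there are M, K > 0 such that every solution of height greater than M satisfies*

$$u(r)\ge A-Kr\qquad(0<r\le R(u)). \tag{7}$$

*In particular, R(u) ≥ A/K for these solutions.*

*Proof.* By (S), $uf\ge2^*G$ for large u. So $G/u^{2^*}$ is eventually nondecreasing, and $f(u)\ge cu^{p_S}$ for all u ≥ 0. Where u > 0,

$$I(r)\ge\int_0^rs^{N-1}f(u(s))\,ds\ge \frac cN r^Nu(r)^{p_S}.$$

Thus $(u^{-2/a})'\ge c'r$, which gives the first bound in (6). The second follows because (5) gives u(r) − u(2r) ≥ c r|u′(r)|.

To prove (7), choose M > A such that D(u) ≥ A for u ≥ M. Let u(r₀) = M, and define

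$$P(r)=r^N\big(\tfrac12u'^2+G(u)\big)+ar^{N-1}(u-A)u'.$$

Then $P'=ar^{N-1}f(u)(A-D(u))\le0$ on (0,r₀]. We claim that P(r₀) ≤ 0. For regular solutions this holds because P(0) = 0.

For a singular solution, put t = log r, T = log r₀ and $w(t)=r^a(u-A)$. By (6), 0 < w ≤ B on (−∞,T] for some B. Moreover,

$$P=\tfrac12(w_t^2-a^2w^2)+r^NG(u),$$

$$ww_{tt}=a^2w^2-r^N(u-A)f(u)\le a^2w^2-2^*r^NG(u).$$

Since $2^*>2$, it follows that $P\le\frac12w_t^2-ww_{tt}/2^*$.

For n > B, the function w(t) + (t−T+n)²/n has an interior minimum on (−∞,T], with value at most B. At a minimum point $t_n$ we have $w_t^2\le4B/n$ and $w_{tt}\ge-2/n$. Therefore $P(r_0)\le P(e^{t_n})\le3B/n$. Letting n → ∞ proves the claim.

The claim implies r₀|u′(r₀)| ≤ (N−2)(M−A). Integrating (5), we obtain for r₀ ≤ r ≤ R(u)

$$u(r)\ge M-\frac{r_0|u'(r_0)|}{N-2}-r\sqrt{2G(M)}\ge A-r\sqrt{2G(M)}.$$

For r ≤ r₀ the bound is trivial. ∎

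**Corollary 7.** *Under (S), every sequence of regular or singular solutions with heights tending to ∞ has a subsequence converging in $C^1_{loc}(0,\infty)$ to a singular solution.*

*Proof.* By (7), the zeros are eventually bounded below by some R₀ > 0. Estimate (6) and the equation give locally uniform C² bounds on (0,R₀/2]. Beyond R₀/2 the values f(u) are uniformly bounded, so these local bounds extend to (0,∞). A subsequence converges to a solution, which is singular because (7) holds for every A. ∎

## 3. Stable solutions

**Lemma 8.** *Let u₁, u₂ be regular or singular solutions with u₁ < u₂ on [α,β] ⊂ (0,∞). Then (1) has a solution w on [α,β] that satisfies u₁ < w < u₂ and is stable in (α,β).*

*Proof.* Let $\tilde f(r,z)$ be the value of f at the point of [u₁(r),u₂(r)] nearest to z. Put

$$\tilde G(r,z)=G(u_1(r))+\int_{u_1(r)}^z\tilde f(r,s)\,ds.$$

Thus $\tilde G(r,z)=G(z)$ between u₁ and u₂. Since $\tilde f$ is bounded and continuous, the functional

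$$\mathcal J(w)=\int_\alpha^\beta\big(\tfrac12w'^2-\tilde G(r,w)\big)r^{N-1}dr$$

has a minimizer w among H¹ functions equal to (u₁+u₂)/2 at both endpoints. This minimizer is C² and solves $-\Delta w=\tilde f(r,w)$.

On a component of {w > u₂}, the function w − u₂ would be harmonic with zero boundary values. Hence w ≤ u₂, and likewise w ≥ u₁. So w solves (1). If w touched $u_i$, Lemma 5 would give $w\equiv u_i$, contrary to the boundary values. Thus u₁ < w < u₂.

We prove stability by inner variations. For $\xi\in C_c^\infty(\alpha,\beta)$ and small |ε|, set

$$\Phi(r)=r(1+\varepsilon N\xi/r)^{1/N},\qquad d=\xi'+(N-1)\xi/r.$$

Then Φ is a diffeomorphism of [α,β] with $\Phi^{N-1}\Phi'=r^{N-1}(1+\varepsilon d)$. The function w∘Φ⁻¹ still lies between u₁ and u₂. Changing variables gives

$$\mathcal J(w\circ\Phi^{-1})=\int_\alpha^\beta\left[\frac{w'^2}2\,\frac{(1+\varepsilon N\xi/r)^{2-2/N}}{1+\varepsilon d}-G(w)(1+\varepsilon d)\right]r^{N-1}dr.$$

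The term containing G is affine in ε. In the factor multiplying w′²/2, the coefficient of ε² is

$$(N-1)(N-2)\frac{\xi^2}{r^2}-2(N-1)\frac\xi r d+d^2=\xi'^2-\frac{N-1}{r^2}\xi^2.$$

Minimality at ε = 0 gives (3). By density, (3) extends to Lipschitz ξ. ∎

**Proposition 9.** *Assume (S), and suppose that a singular solution u is stable in (0,β). Then N ≥ 10, and there is c > 0 such that, for all large M,*

$$G(M)\ge e^{cM}\quad(N=10),\qquad G(M)\ge cM^{p_{JL}+1}\quad(N\ge11).$$

*Proof.* We may assume 2β ≤ R(u). Put t = log r, T = log β, $\kappa=\sqrt{N-1}>1$ and $W(t)=r^{N-2}u'(r)^2$. Stability reads

$$\int W(\eta_t^2-\kappa^2\eta^2)\,dt\ge0,$$

and (6) gives $W\le Ce^{-2t}$.

Let η be Lipschitz on [τ,T] and vanish near T. For s < τ, extend η by η(τ) on [s,τ] and by $\eta(\tau)e^{\kappa(t-s)}$ on (−∞,s]. The extension is admissible, since cutting it off on [−n−1,−n] produces an error $O(e^{-2(\kappa-1)n})$. The integrand vanishes for t < s. Letting s → −∞, we obtain

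$$\kappa^2\eta(\tau)^2\int_{-\infty}^\tau W\,dt\le\int_\tau^TW(\eta_t^2-\kappa^2\eta^2)\,dt. \tag{8}$$

*Step 1: growth of u.* Take $\eta=e^{-\kappa t}\chi$, where χ is a fixed cutoff equal to 1 for t ≤ T−1 and to 0 near T. Then (8) gives $\int_{-\infty}^\tau W\le Ce^{2\kappa\tau}$ for τ ≤ T−1. With γ = (N−4)/2 − κ, the Cauchy–Schwarz inequality yields

$$u(e^{\tau-1})-u(e^\tau)=\int_{\tau-1}^\tau W^{1/2}e^{-(N-4)t/2}dt\le Ce^{-\gamma\tau}.$$

Sum over consecutive unit intervals.

- If N ≤ 9, then γ < 0 and u is bounded near 0, a contradiction.
- If N = 10, then γ = 0 and u ≤ C log(1/r) near 0.
- If N ≥ 11, then $\gamma=2/(p_{JL}-1)$ and $u\le Cr^{-\gamma}$ near 0.

*Step 2: u′² ≤ CG(u) near 0.* Suppose that t₀ = log r₀ < T−2 and

$$\sqrt{2G(u(r_0))}\le e^{-2(N-1)}|u'(r_0)|.$$

By (5),

$$1\le\frac{W(t)}{W(t_0)e^{-N(t-t_0)}}\le4\qquad(t_0\le t\le t_0+2).$$

Apply (8) with τ = t₀+1 and η = (t₀+2−t)₊. This gives

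$$(N-1)\int_{t_0}^{t_0+1}W\le\int_{t_0+1}^{t_0+2}W\le4e^{-N}\int_{t_0}^{t_0+1}W,$$

which is impossible.

*Step 3: growth of G.* For large M, define r₁ < r₂ by u(r₁) = M and u(r₂) = M/2. The energy E = u′²/2 + G(u) satisfies E′ = −(N−1)u′²/r and E(r₂) > 0. By Step 2,

$$\frac{M^2}4\le\int_{r_1}^{r_2}\frac{u'^2}r\,dr\int_{r_1}^{r_2}r\,dr\le E(r_1)r_2^2\le CG(M)r_2^2.$$

Step 1 gives $r_2\le e^{-cM}$ if N = 10 and $r_2\le CM^{-1/\gamma}$ if N ≥ 11. Since $2+2/\gamma=p_{JL}+1$ in the latter case, the result follows. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Corollary 7 gives existence, and Proposition 9 gives (J) ⇒ (U).

**(U) ⇒ (O).** Suppose that (O) fails. Then there are pairs $u_n\ne v_n$, with heights tending to ∞, whose differences have a bounded number of zeros in a fixed interval (0,δ). Pass to a subsequence along which the number of zeros is constant and each zero converges in [0,δ]. By Corollary 7, we may also assume that $u_n\to u$ and $v_n\to v$, where u and v are singular.

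Choose β ∈ (0,δ) smaller than every nonzero limit of these zeros. There are $\alpha_n\to0$ such that $u_n-v_n$ has no zero in $[\alpha_n,\beta]$. Lemma 8 gives a stable solution $w_n$ between $u_n$ and $v_n$ on that interval.

The functions $w_n$ are locally uniformly bounded in (0,β). The mean value theorem and the equation then give local C² bounds. So a subsequence converges in $C^1_{loc}(0,\beta)$ to a solution w, and (3) passes to the limit. Since w ≥ min(u,v), the solution w is singular. This contradicts (U).

**(O) ⇒ (U) for convex f.** Suppose that a singular solution $u^*$ is stable in (0,β). By (7), we may shrink β so that, on (0,β), both $u^*$ and all $u_\rho$ with large ρ take values where f is C¹ and convex.

The function $z=-(u^*)'>0$ satisfies $\Delta z+f'(u^*)z=(N-1)z/r^2$. For ψ = zξ, integration by parts gives

$$\mathcal Q(\psi):=\int\big(\psi'^2-f'(u^*)\psi^2\big)r^{N-1}dr=\int z^2\Big(\xi'^2-\frac{N-1}{r^2}\xi^2\Big)r^{N-1}dr. \tag{9}$$

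Hence $\mathcal Q\ge0$ on Lipschitz functions with compact support in (0,β).

Suppose that $\varphi=u^*-u_\rho$ has three zeros in (0,β). Then φ is positive between two consecutive zeros. Let ψ equal φ there and 0 elsewhere. Convexity gives $-\Delta\varphi\le f'(u^*)\varphi$, so $\mathcal Q(\psi)\le0$. Thus ψ minimizes $\mathcal Q$, solves the linearized equation weakly, and is C¹. This contradicts the simplicity of the zeros.

So $u^*-u_\rho$ has at most two zeros in (0,β) for all large ρ, and (O) fails. ∎

*Proof of Theorem 2.* By Lemma 5, μ(ρ) is continuous. By Corollary 7, every sequence $\rho_n\to\infty$ has a subsequence along which $\mu(\rho_n)$ converges to a point of Σ. So the lower and upper limits of μ are finite and positive. By continuity, every point between them is a cluster value and therefore belongs to Σ.

Conversely, let $u^*$ be any singular solution and put $\bar\mu=R(u^*)^2$. For $\varphi=u^*-u_\rho$, the vector (φ,φ′) never vanishes. Write it as a positive multiple of $(\sin\theta_\rho,\cos\theta_\rho)$, where $\theta_\rho$ is continuous and lies in (0,π) near r = 0.

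Locally uniformly in ρ, φ is positive near 0. Hence $\theta_\rho(r)$ is jointly continuous in (ρ,r). At each zero of φ we have $\theta_\rho'=1$. So $\theta_\rho(r)$ is at least π times the number of zeros in (0,r].

Put $b(\rho)=\min\{R(u_\rho),R(u^*)\}$, which is bounded away from 0 for large ρ. The function $\Theta(\rho)=\theta_\rho(b(\rho))$ is continuous, and it tends to ∞ by (O). Therefore sin Θ(ρ) takes both signs at arbitrarily large ρ.

Since both solutions decrease, φ(b(ρ)) has the sign of $\bar\mu-\mu(\rho)$. This proves the assertion about signs. It also shows that $\bar\mu$ lies between the lower and upper limits. ∎

## 5. Proof of Theorem 3

Put Q = f′F, k = 2N − 4q and $\omega=\sqrt{kq-a^2}$. The assumption on q makes ω real and positive. Along $u=u_\rho$, set

$$x=\frac{r^2}{F(u)},\qquad y=-\frac{ru'}{f(u)F(u)}.$$

With t = log r, equation (1) becomes

$$x_t=x(2-y),\qquad y_t=x-(N-2)y+(Q(u)-1)y^2. \tag{10}$$

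When Q ≡ q, the point (k,2) is an equilibrium. Its Jacobian has determinant k > 0 and trace 4q − N − 2 < 0.

Fix a small ε > 0. A quadratic Lyapunov function gives an ellipse $\mathcal E\subset\{|x-k|<\varepsilon\}$ about (k,2) on whose boundary this autonomous field points strictly inward. The same is true for (10) whenever |Q−q| is small enough. By (7) and (2), we can choose $r_\varepsilon\in(0,\delta)$ such that, for large ρ and $r\le r_\varepsilon$:

- the trajectory cannot leave $\mathcal E$ once it has entered;
- |Q(ζ) − q| < ε for all $\zeta\ge\min(u_\rho(r),u^*(r))$;
- $|r^2/F(u^*)-k|<\varepsilon$.

Next we use the scaling of [M]. Let $\lambda=\sqrt{F(\rho)}$ and $z(s)=F(u_\rho(\lambda s))/\lambda^2$. Then z(0) = 1 and

$$z'(s)=\int_0^s\Big(\frac\sigma s\Big)^{N-1}\Big(1+Q(u_\rho(\lambda\sigma))\frac{z'(\sigma)^2}{z(\sigma)}\Big)d\sigma.$$

By (7), the coefficient Q tends to q uniformly for bounded σ. Gronwall's inequality gives $z\to z_\infty$ in $C^1_{loc}[0,\infty)$, where $z_\infty$ solves the same equation with Q ≡ q.

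If q > 1, then $z_\infty=w^{1-p}/(p-1)$, where p = q/(q−1) and w is a regular radial solution of $\Delta w+w^p=0$. If q = 1, then $z_\infty=e^{-w}$ with $\Delta w+e^w=0$. For these two equations, the classical phase-plane result [JL] states that

$$(s^2/z_\infty,\ sz_\infty'/z_\infty)\to(k,2)\qquad(s\to\infty).$$

So there is $L>\sqrt{k/2}$ such that $(x,y)\in\mathcal E$ at r = Lλ for all large ρ. The trajectory then stays in $\mathcal E$ on $[L\lambda,r_\varepsilon]$.

The function $\psi=r^a(u^*-u_\rho)$ satisfies

$$\psi_{tt}+(r^2V-a^2)\psi=0,$$

where V is the difference quotient of f between the two solutions. For $r\le r_\varepsilon$ we have r²V = Q(ζ)r²/F(ζ) for some ζ between them. Hence r²V − a² = ω² + O(ε) on $[L\lambda,r_\varepsilon]$. By Sturm comparison, the number of zeros there is

$$\frac{\omega+O(\varepsilon)}\pi\log\frac1\lambda+O_\varepsilon(1).$$

The remaining intervals contribute $O_\varepsilon(1)$ zeros:

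- For $r<\lambda\sqrt{k/2}$ we have $F(u^*)<F(\rho)$, so $u^*>\rho\ge u_\rho$.
- On $[\lambda\sqrt{k/2},L\lambda]$, which has bounded length in t, r²V is bounded because $F(u_\rho)\ge\lambda^2$.
- On $[r_\varepsilon,\delta]$ both solutions are uniformly bounded, so V is bounded.

Since log(1/λ) = ½ log(1/F(ρ)), letting ρ → ∞ and then ε → 0 completes the proof. ∎

## 6. Proof of Theorem 4

By Theorem 2, it suffices to verify (S) and (J) and to find two points of Σ.

### Case (a)

Write $p=p_S$. Direct integration gives $D(u)=\sqrt u/(2p+1)+O(1)$, so (S) holds. Condition (J) holds because $G=O(u^{p_S+1})$.

Where u ≥ 0, the function $w(t)=r^a(u+2)$, with t = log r, satisfies

$$w_{tt}-a^2w+w^p=e^{at/2}w^{p-1/2}.$$

The function $H=\frac12w_t^2-\frac12a^2w^2+w^{p+1}/(p+1)$ has a strict local minimum at $(w,w_t)=(a^a,0)$. In a small disc about this point, $|dH/dt|\le Ce^{at/2}$.

Take T sufficiently negative. Every solution that starts sufficiently near the centre at time T then remains in the disc for all t ≤ T, because H changes by only $O(e^{aT/2})$. Thus an open set of Cauchy data at $r=e^T$ produces singular solutions.

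Take one of them, with zero R and slope s at R. By continuous dependence, the solution with u(R′) = 0 and u′(R′) = s is singular for every R′ near R.

### A construction for (b) and (c)

We prescribe a singular solution and define f from it. In the rest of the proof, primes on functions of t denote t-derivatives.

Let 0 ≤ m < a. Let v > 0 be analytic, with $e^{mt}v(t)$ periodic of period T and g := v′ + (N−2)v > 0. If m = 0, assume also that v has mean 2. Set

$$U(t)=-\int_0^tv\quad(m=0),\qquad U(t)=\int_t^\infty v\quad(m>0),\qquad f(U(t))=e^{-2t}g(t).$$

Then U(log r) is a singular solution of (1). If m = 0, then $f=e^uh(u)$, where h has period 2T. If m > 0, then $f=u^{1+2/m}h(\log u)$ for u > 0, where h has period mT. In both cases h is positive and analytic.

Consequently, for $\psi=e^{mt}(u-U)$, equation (1) becomes a T-periodic equation with the solution ψ = 0. Its linearized period map has determinant $e^{-2(a-m)T}<1$. As in (9), the substitution $\psi=e^{(m-1)t}v\eta$ turns the linearized equation into

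$$(W\eta')'+(N-1)W\eta=0,\qquad W=e^{(N-4)t}v^2. \tag{11}$$

Suppose that the linearized period map has an eigenvalue of modulus greater than 1. Then the fixed point is a saddle. The unstable manifold theorem gives a solution ψ ≢ 0 that tends to 0 as t → −∞, and hence a second singular solution.

The two singular solutions reach some level b > 0 at different radii. So Σ has at least two points for the nonlinearity f(·+b), which is positive and analytic on [0,∞). This translation preserves the properties stated in (b) and (c), and those properties imply (S) and (J). It remains to choose v.

### Case (b)

Take m = 0. Let v₀ be T-periodic, with mean 2, and equal to $ce^{-(N-2)t}$ on [0,T). The distribution v₀′ + (N−2)v₀ is a sum of positive Dirac masses. Let v be the convolution of v₀ with a Gaussian of mass 1. Then v is analytic and g > 0.

Let Y be the transition matrix of (11) from 0 to T in the variables (η,Wη′). The linearized period map for ψ has trace

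$$e^{-T}Y_{11}+e^{-(N-3)T}Y_{22}.$$

As the variance of the Gaussian tends to 0, $W^{\pm1}\to(c^2e^{-Nt})^{\pm1}$ in L¹(0,T). So Y converges to the corresponding matrix for η″ − Nη′ + (N−1)η = 0, whose solutions are spanned by $e^t$ and $e^{(N-1)t}$. With $K=e^{(N-2)T}$, the trace therefore tends to

$$\frac{N-1-K+(N-1)K^{-1}-K^{-2}}{N-2}.$$

Fix T so large that this number is less than −2, and then take the variance small. The period map then has an eigenvalue of modulus greater than 1.

### Case (c)

Let N = 3 and let ε > 0 be small. Put

$$m=\tfrac12-\tfrac43\varepsilon,\quad\nu=m+\tfrac12,\quad\omega=\sqrt{2-\nu^2}=1+O(\varepsilon),\quad T=\frac\pi\omega,$$

$$v(t)=\exp(-mt+\varepsilon\sin2\omega t).$$

Then g > 0. The functions $e^{mt}U$ and $e^{mt}g$ are within O(ε) of positive constants in C². Hence uf′/f = 5 + O(ε) and u²f″/f = 20 + O(ε). So f is increasing and convex.

*Supercriticality.* For complex c, let [c] denote a function of the form $1+\varepsilon\operatorname{Im}(ce^{2i\omega t})+O(\varepsilon^2)$, uniformly in t. Using $G(U(t))=\int_t^\infty f(U)v$, we find

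$$U=\frac{e^{-mt}}m\Big[\frac1{1-4i}\Big],\qquad f(U)=(1-m)e^{-(m+2)t}\,[1+4i],$$

$$G(U)=\frac{1-m}{2m+2}e^{-(2m+2)t}\Big[\frac{3(2+4i)}{3-2i}\Big].$$

Thus uf/G = (2+2/m)[c], where c = (336+120i)/221 and $|c|=24/\sqrt{221}$. It follows that

$$\inf_{u>0}\frac{uf(u)}{G(u)}\ge6+\Big(\frac{32}3-\frac{144}{\sqrt{221}}\Big)\varepsilon+O(\varepsilon^2)>6.$$

*An unstable multiplier.* For $\zeta=\sqrt W\eta$, equation (11) becomes

$$\zeta''+\big(\omega^2+4\varepsilon\omega(\nu\cos2\omega t+\omega\sin2\omega t)+O(\varepsilon^2)\big)\zeta=0.$$

Since ν² + ω² = 2, a change of variable τ = ωt + const gives

$$\zeta_{\tau\tau}+\big(1+4\sqrt2\,\varepsilon\cos2\tau+O(\varepsilon^2)\big)\zeta=0.$$

By variation of constants, its transition matrix over [0,π] is

$$-\begin{pmatrix}1&0\\0&1\end{pmatrix}+\sqrt2\,\pi\varepsilon\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\varepsilon^2).$$

Finally, $\psi=e^{-4\varepsilon t/3}\zeta$. So the period map for ψ has an eigenvalue of modulus

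$$1+\pi\big(\sqrt2-\tfrac43\big)\varepsilon+O(\varepsilon^2)>1.$$

This completes the proof of Theorem 4. ∎
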